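\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}\newcommand{\E}{\mathbb E}\newcommand{\Sph}{\mathbb S}
\newcommand{\cB}{\mathcal B}\newcommand{\cM}{\mathcal M}\newcommand{\cR}{\mathcal R}
\newcommand{\Inn}{\mathcal Inn}\newcommand{\Kg}{K^{\mathrm{gr}}}
\newcommand{\Spin}{\mathrm{Spin}}\newcommand{\sLine}{\mathrm{sLine}}
\DeclareMathOperator{\Cl}{Cl}\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Map}{Map}\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tor}{Tor}\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\cofib}{cofib}\DeclareMathOperator*{\colim}{colim}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{introtheorem}{Theorem}
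\renewcommand{\theintrotheorem}{\Alph{introtheorem}}

\title{A Conner--Floyd theorem for the bimodule spin orientation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Aretz extended the $\E_\infty$-orientation $M\Spin\to KO$ to multiplicative maps from bimodule bordism to the graded $K$-theory of any real super Banach algebra $A$. We compute the associated Conner--Floyd map for every $A$. Once direct sums are identified with disjoint unions, base change to $KO_*$ yields the homology theory represented by the fiber of $\Kg_A\to\Kg_A[(1-T)^{-1}]$, where $T$ is the grading automorphism. Thus bordism determines $K$-theory for all ungraded Banach algebras, and with $2$-power torsion coefficients for all graded ones. We also give the exact answer without the direct sum relation, which includes a Conner--Floyd isomorphism for $KSp$. Finally, a variant with boundaries recovers all of $\Kg_A$ for every $A$.
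\end{abstract}
\maketitle

\section{Introduction}
\subsection{Rapid Summary}
Aretz \cite[Thms.~B and~C]{Ar} proves an equivalence $J\otimes KO\simeq\Kg\circ\Cl$ and derives from it a lax symmetric monoidal transformation
\[
MH(A)=\bigoplus_{[M]}MH(A;M)\longrightarrow\Kg_A
\]
on the Morita category of real super Banach algebras. We call it the \emph{orientation}. Its source is the bordism spectrum of closed manifolds with a bundle of bimodules between $A$ and the Clifford algebra of the stable normal bundle. The summand $A=M=\R$ gives $M\Spin\to KO$.

We strengthen this existence theorem to a description of $K$-theory by bordism. For each spectrum $X$, multiplicativity provides a Conner--Floyd map
\begin{equation}\label{eq:CF}
MH(A)_*(X)\otimes_{MH(\R)_*}KO_*\longrightarrow(\Kg_A)_*(X)\,.
\end{equation}
One would like \eqref{eq:CF} to be an isomorphism. This fails in general, and we compute the map for all $A$ and $X$. There are exactly two sources of failure.
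\begin{enumerate}
\item[(a)] Closed manifolds only carry classes that are fixed by the grading automorphism up to $2$-power torsion.
\item[(b)] Bordism does not identify direct sums with disjoint unions. Within one ray of modules, this only contributes a rational vector space.
\end{enumerate}

\subsection{Linear Overview}
Section~\ref{sec:recollections} recalls the orientation. Let $T$ be the involution of $\Kg_A$ induced by $a\mapsto(-1)^{|a|}a$. In Section~\ref{sec:linear} we lift the orientation to
\[
L_A\simeq\fib\bigl(\Kg_A\to\Kg_A[(1-T)^{-1}]\bigr)\,.
\]
Since $(1-T)^2=2(1-T)$, inverting $1-T$ also inverts $2$.

Let $MH(A)^\oplus_*(X)$ be the quotient of $MH(A)_*(X)$ by the relation $[Y,\Sigma\oplus\Sigma']=[Y,\Sigma]+[Y,\Sigma']$, for bimodule bundles $\Sigma,\Sigma'$ on the same cycle $Y$.

\begin{introtheorem}[Proposition~\ref{prop:L} and Theorem~\ref{thm:additive}]\label{thm:A}
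For every real super Banach algebra $A$ and every spectrum $X$, the orientation induces an isomorphism
\[
MH(A)^\oplus_*(X)\otimes_{MH(\R)_*}KO_*\cong(L_A)_*(X)\,.
\]
In particular, the left side is a homology theory. It maps isomorphically to $(\Kg_A)_*(X)$ for all $X$ if and only if $T$ acts trivially on $\pi_*\Kg_A[\frac12]$, as it does for every ungraded $A$. If $X[\frac12]=0$, it maps isomorphically for every $A$.
\end{introtheorem}

We deduce this from a computation of \eqref{eq:CF} itself. Two nonzero modules $M,N$ lie on the same \emph{ray} $\langle M\rangle$ if $M\otimes\R^{a|a}\cong N\otimes\R^{b|b}$ for some $a,b\geq1$. Put $A_M=\mathrm{sEnd}_A(M)^{\mathrm{op}}$. Let $k_A$ be the group completion of the graded $A$-modules, and let $k_A^+$ be the summand of $k_A\otimes\Q$ fixed by parity shift. Let $m\in\pi_0k^+_{A_M}$ be the class of the regular module. Set $W_M=0$ if $m=0$, and otherwise
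\[
W_M=\bigoplus_{i>0}\pi_ik^+_{A_M}\big/(KO_i\otimes\Q)\,m\,.
\]

\begin{introtheorem}[Theorem~\ref{thm:ray}]\label{thm:B}
For every $A$ there is an isomorphism, natural in $X$,
\[
MH(A)_*(X)\otimes_{MH(\R)_*}KO_*\cong\bigoplus_{\langle M\rangle}(L_{A_M})_*(X)\otimes\bigl(\Z\oplus\Sym^{>0}_\Q W_M\bigr)\,.
\]
On each summand, \eqref{eq:CF} is the projection to $(L_{A_M})_*(X)$ followed by the map induced by $L_{A_M}\to L_A\to\Kg_A$.
\end{introtheorem}

The main step is a Snaith-type theorem, proved in Section~\ref{sec:snaith}. It says that with finite coefficients, inverting certain bundles on a point and on $S^8$ forces the direct sum relation along a ray. A real Clifford algebra has a single ray and $W_M=0$. For the eight real classes of the tenfold way we therefore obtain the following.

\begin{corollary}\label{cor:tenfold}
For all $s\in\Z$ and all spectra $X$,
\[
MH(\Cl_s)_*(X)\otimes_{MH(\R)_*}KO_*\cong
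\begin{cases}
KO_{*-s}(X),&s\text{ even},\\
KO_{*-s+1}(X;\Z/2^\infty),&s\text{ odd}.
\end{cases}
\]
In particular, $MH(\mathbb H)_*(X)\otimes_{MH(\R)_*}KO_*\cong KSp_*(X)$.
\end{corollary}

The functor $MH$ is the left Kan extension of $J$ along the Clifford functor on the groupoid $BO$. Let $MI$ be the left Kan extension along the Clifford functor on the category $\Inn$ of inner product spaces and isometric embeddings. Its cycles are compact framed manifolds with a bundle of graded $A$-modules that carries an additional $\Cl_{-1}$-action over the boundary. This removes the failure~(a).

\begin{introtheorem}[Theorems~\ref{thm:ray} and~\ref{thm:additive}]\label{thm:C}
The isomorphisms of Theorems~\ref{thm:A} and~\ref{thm:B} hold with $MI$ in place of $MH$ and $\Kg$ in place of $L$. Thus, for every $A$ and $X$,
\[
MI(A)^\oplus_*(X)\otimes_{MI(\R)_*}KO_*\cong(\Kg_A)_*(X)\,.
\]
\end{introtheorem}

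Section~\ref{sec:single} explains why the ring $MH(\R)_*$ is needed. Tensoring a single $MH(A;M)_*(X)$ over $M\Spin_*$ gives the twisted $KO$-homology of a classifying space instead.

\subsection{Related Work}
The maps we study are due to Aretz \cite{Ar}, and our model of $\Kg$ is that of Aretz and Stehouwer \cite{AS}. Conner and Floyd \cite{CF} recovered $KO$ from symplectic bordism. Hopkins and Hovey \cite{HH} recovered $KO$ and $KU$ from spin and spin$^c$ bordism. Hu \cite{Hu} showed that the analogous map from spin$^h$ bordism to $KSp$ is surjective but not bijective; see also \cite[Sec.~10]{BM}. The twisted Hopkins--Hovey theorem of Section~\ref{sec:single} is announced in \cite{HJ}, and its complex form in \cite{Kh}. We know of no published proof and give a short one. It is not used for Theorems~\ref{thm:A}--\ref{thm:C}.

The geometric models of Baum--Douglas \cite{BD} and Jakob \cite{Ja} use vector bundle modification. Here that relation is replaced by relations for cartesian products. Khorami's universal coefficient theorem \cite{Kh} is of a similar kind. Debray, Krulewski and Stehouwer \cite{DKS} compute twisted orientations for certain finite fermionic groups and find cyclic $2$-groups of growing order; compare Corollary~\ref{cor:tenfold}.

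The idea of inverting Bott classes in a suspension spectrum is Snaith's \cite{Sn}. Lemma~\ref{lem:completion} is akin to stability results in nonstable $K$-theory \cite{Th}. Lemma~\ref{lem:mod2} is a relative of the generation results for $p$-complete $K$-theory with a $p$-group action in \cite{Tr}. Its proof adapts an argument for strongly graded rings \cite{Da}.

\subsection{Conventions}
Algebras are real, unital and nonzero. Modules are graded and finitely generated projective. We write $AA'$ for the graded tensor product, and put $C=\Cl_{-1}$ and $C'=\Cl_{+1}$. For a spectrum $E$ and a space or set $Y$, put $E[Y]=E\otimes\Sigma^\infty_+Y$. Singular homology $H_*$ has rational coefficients, and $\Sym$ is the free graded-commutative algebra. Colimits are homotopy colimits.

\section{Recollections}\label{sec:recollections}
\subsection{Graded $K$-theory}
Let $\cB$ be the Morita $\infty$-category of super Banach algebras \cite{AS}. As in \cite[Sec.~4.3]{Ar}, we may restrict to a small symmetric monoidal subcategory containing the algebras under discussion. The space of $A$-modules is
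\[
\cM(A)=\Map_\cB(\R,A)\simeq\coprod_{[N]}B\Aut_A(N)\,.
\]
Its group completion $k_A$ is called $k_A^{C_2}$ in \cite{Ar,AS}. It satisfies
\[
\pi_{i+1}k_A=\colim_n\pi_i\Aut_A(A\otimes\R^{n|n})\qquad(i\geq0)\,.
\]
Even vector spaces define an $\E_\infty$-map $ko\to k_\R$, and $k_\R=ko\oplus ko\,\Pi$, where $\Pi$ is the odd line. For a $k_\R$-module $N$, let $N^\pm$ be the summand of $N\otimes\Q$ on which $\Pi=\pm1$.

Let $\beta\in\pi_8ko$ be the Bott class, and put $F=k[\beta^{-1}]$ and $\Lambda=F_\R$. Graded $A$-modules are the modules over an ungraded Banach algebra \cite[Prop.~3.36]{AS}. So $k_A\to F_A$ is a connective cover, by Bott periodicity. By definition,
\begin{equation}\label{eq:Kgr}
\Kg_A=\cofib(F_{AC}\to F_A)\,,
\end{equation}
where the map is restriction. The transformation $F\to\Kg$ is lax symmetric monoidal \cite[Thm.~B]{AS}. Its value $\Lambda\to KO$ at $\R$ is the identity on $KO$ and sends $\Pi$ to $-1$.

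\begin{lemma}\label{lem:basic}
The following hold up to natural isomorphism.
\begin{enumerate}
\item Both composites of restriction and induction between $A$-modules and $AC$-modules are $-\otimes\R^{1|1}$. In particular, restriction is an equivalence $k^+_{AC}\simeq k^+_A$.
\item The grading automorphism $T$ of $A$ acts as the identity on $A$-modules, and $T\otimes1$ acts as $\Pi$ on $AC$-modules.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $CC^{\mathrm{op}}\cong\mathrm{End}(\R^{1|1})$, the irreducible $C$-bimodules are $C$ and $\Pi C$, and $C\otimes C\cong C\oplus\Pi C$. Together with $C\cong\R^{1|1}$ as a super vector space, this gives (1).

The map $x\mapsto(-1)^{|x|}x$ identifies a module with its twist by $T$. Applied to $AC$, this shows that $T\otimes1$ acts like $1\otimes T$. The grading automorphism of $C$ is not conjugation by an even unit, so the bimodule it induces is $\Pi C$.
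\end{proof}

\subsection{Two Kan extensions}
Let $\sLine\subset\cM(\R)$ be the $\E_\infty$-group of super lines. Its classifying space $B$ is the component of $\R$ in the core of $\cB$. We use the following results.

\begin{theorem}[{\cite[Thms.~B, C and Sec.~2.7]{Ar}}]\label{thm:aretz}
There is a symmetric monoidal equivalence $J\otimes KO\simeq\Kg\circ\Cl$ on $\Inn$, and hence on $BO$. The stable Clifford functor $\Cl:BO\to B$ exhibits $B$ as $\tau_{\leq2}BO$. The left Kan extension of $J$ along $\Cl:BO\to\cB$ is $MH$, and the orientation is adjoint to $J\to\Kg\circ\Cl$.
\end{theorem}

Give the functors $\cB\to\mathrm{Sp}$ the Day convolution product $\circledast$. Its commutative algebras are the lax symmetric monoidal functors, and $\circledast$ is their coproduct. The unit is $\Sph[\cM(-)]$, so all functors and transformations are $\Sph[\cM(\R)]$-linear. Both $MH$ and $MI$ are commutative algebras that map to $\Kg$.

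On $\Inn$, the functor $J$ is the cofiber of $\Sph[\Inn(\R,-)]\to\Sph[\Inn(0,-)]$. Kan extension preserves corepresentable functors, and Clifford algebras are invertible. Hence, for every functor $U$,
\begin{equation}\label{eq:day}
\begin{aligned}
(MH\circledast U)(A)&\simeq\colim_{V\in BO}J(V)\otimes U(\Cl(V)^{-1}A)\,,\\
(MI\circledast U)(A)&\simeq\cofib\bigl(U(AC)\to U(A)\bigr)\,.
\end{aligned}
\end{equation}
By the construction in \cite[Sec.~3.2]{Ar}, $MI\to\Kg$ is the map of cofibers induced by $\Sph[\cM(-)]\to F$. Thus \eqref{eq:Kgr} says that the algebra map $MI\circledast F\to\Kg$ is an equivalence.

\section{The spectrum $L_A$}\label{sec:linear}
We define $L_A=KO\otimes_\Lambda F_A$. Multiplication gives a natural map $L_A\to\Kg_A$.

\subsection{The grading automorphism}
\begin{proposition}\label{prop:L}
There is a fiber sequence $L_A\to\Kg_A\to\Kg_A[(1-T)^{-1}]$.
\end{proposition}

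The prime $2$ requires a K\"unneth formula.

\begin{lemma}\label{lem:mod2}
The product $F_C\otimes_\Lambda F_A\to F_{CA}$ is an equivalence modulo $2$.
\end{lemma}
\begin{proof}
Let $\widehat F_A$ be the $2$-completion of $F_A\otimes_{KO}KU$, and let $\boxtimes$ be the completed tensor product over $\widehat\Lambda=\widehat F_\R$. Write $\mu_{A',A}:\widehat F_{A'}\boxtimes\widehat F_A\to\widehat F_{A'A}$ for the product. It is an equivalence if $A$ or $A'$ is Morita equivalent to $\R$. Since $KU\simeq KO/\eta$ and $\eta$ is nilpotent, it suffices to show that $\mu_{C,A}$ is an equivalence.

We first construct $s:\widehat\Lambda\to\widehat F_C\boxtimes\widehat F_{C'}$ such that $\mu_{C,C'}s$ is an equivalence. The regular modules of $C$ and $C'$ are isomorphic to their parity shifts. So $\sLine$ acts on their components $B\Aut(C)$ and $B\Aut(C')$, each of which is $BO(1)$. Let $Y$ be the homotopy quotient of the product of these components by the antidiagonal action. The tensor product defines a map
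\[
Y\longrightarrow B\Aut(CC')\simeq B\Aut(\R^{1|1})\simeq BO(1)\times BO(1)\,.
\]
This is an equivalence. Indeed, $\pi_1\sLine=\{\pm1\}$ embeds diagonally in the fundamental group of $B\Aut(C)\times B\Aut(C')$, so $Y$ is aspherical with fundamental group of order four. The image of this group contains the class of $-1$. It also contains right multiplication by $\pm fe$, where $f\in C$ and $e\in C'$ are the odd generators. The even part of $CC'$ is $\R\times\R$ with $fe=(1,-1)$, so the image is everything.

The canonical map $\Sph[Y]\to F_{CC'}\simeq\Lambda$ factors through $F_C\otimes_\Lambda F_{C'}$. It classifies $\lambda_1+\lambda_2\Pi$, where $\lambda_1,\lambda_2$ are the tautological lines. By the completion theorem \cite{AtS}, $\pi_0(KU[Y]^\wedge_2)$ is the $\Z_2$-dual of the representation ring of $O(1)\times O(1)$. A functional with $\lambda_1\mapsto1$ and $\lambda_2\mapsto0$ therefore maps to $1\in\pi_0\widehat\Lambda$. This gives $s$.

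Now put
\[
\sigma_A=(1\boxtimes\mu_{C',CA})(s\boxtimes1):\widehat F_{CA}\longrightarrow\widehat F_C\boxtimes\widehat F_{C'CA}\,.
\]
Associativity gives
\[
\mu_{C,C'CA}\,\sigma_A\simeq\mu_{CC',CA}(\mu_{C,C'}s\boxtimes1)\,,\qquad
\sigma_A\,\mu_{C,A}\simeq(1\boxtimes\mu_{C'C,A})(\sigma_\R\boxtimes1)\,.
\]
The first composite is an equivalence. Taking $A=\R$ shows that $\sigma_\R$ is an equivalence, and hence so is the second composite. Thus $\sigma_A$ has a left and a right inverse, and $\mu_{C,A}$ is an equivalence.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:L}]
Let $Z$ be the cofiber of $L_A\to\Kg_A$. Since $KO=\cofib(F_C\to\Lambda)$, it is the suspended cofiber of the map in Lemma~\ref{lem:mod2}. Hence $2$ is invertible on $Z$.

Invert $2$. Then $\Lambda\to KO$ becomes the projection to the factor where $\Pi=-1$. So $L_A[\frac12]$ is the corresponding summand of $F_A[\frac12]$, and \eqref{eq:Kgr} gives a cofiber sequence
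\[
L_{AC}[\tfrac12]\to L_A[\tfrac12]\to\Kg_A[\tfrac12]\,.
\]
By Lemma~\ref{lem:basic}(2), the grading automorphism of $A$ acts as $-1$ on the homotopy of the first term and as $+1$ on that of the second. Therefore $1-T$ is invertible on $Z\simeq\Sigma L_{AC}[\frac12]$, while $L_A[(1-T)^{-1}]=0$. It follows that $Z\simeq\Kg_A[(1-T)^{-1}]$.
\end{proof}

\subsection{Linearized bordism}
Put $\Gamma=(MH\circledast F)(\R)$. The algebra map $MH\circledast F\to\Kg$ gives a map of $\Lambda$-algebras $\Gamma\to KO$. Each $\Cl(V)$ with $V\in BO$ is Morita equivalent to $\R$, so \eqref{eq:day} gives $(MH\circledast F)(A)\simeq\Gamma\otimes_\Lambda F_A$. The orientation therefore factors naturally as
\[
MH(A)\to\Gamma\otimes_\Lambda F_A\to L_A\to\Kg_A\,.
\]

Let $r:BO\to BSO$ be the retraction $V\mapsto V-(\det V-1)$. It satisfies $r(V\oplus V')\simeq V\oplus r(V')$ as maps on $BSO\times BO$.

\begin{proposition}\label{prop:Gamma}
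There is an isomorphism of $\Lambda_*$-algebras $\Gamma_*\cong KO_*(BSO)$, and a natural isomorphism of $\Gamma_*$-modules
\[
(MH\circledast F)(A)_*(X)\cong\Gamma_*\otimes_{KO_*}(L_A)_*(X)\,.
\]
The map to $(L_A)_*(X)$ corresponds to the augmentation of $KO_*(BSO)$.
\end{proposition}
\begin{proof}
By Theorem~\ref{thm:aretz}, the products $J(V)\otimes\Kg_{\Cl(V)^{-1}}\to KO$ are equivalences, and they are multiplicative in $V\in BO$. We obtain a map of $\Lambda$-algebras over $KO$,
\[
\gamma:\Gamma\to(MH\circledast\Kg)(\R)\simeq KO[BO]\,.
\]
To identify it, regard $F$ and $\Kg$ as local systems on $B$. Let $q$ be the connected double cover of $B$, which is the classifying space of the even lines. The summand $KO\subset\Lambda$ is invariant under even lines. It defines a subsystem of $q^*F$ that maps equivalently to $q^*\Kg$. The adjoint map $q_!q^*\Kg\to F$ is an equivalence, because $\Lambda=KO\oplus KO\,\Pi$. So over $B$ the map $F\to\Kg$ is the counit $q_!q^*\Kg\to\Kg$.

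The cover $q$ pulls back to $BSO\to BO$. Hence, as a map of spectra, $\gamma$ is $KO[BSO]\to KO[BO]$. It identifies $\Gamma_*$ with the subring $KO_*(BSO)$, and the $\Lambda$-linear map $r\gamma:\Gamma\to KO[BSO]$ is an equivalence. Tensoring with $F_A\otimes X$ shows that the composite
\[
\Gamma\otimes_\Lambda F_A\otimes X\xrightarrow{\ \gamma\ }(L_A\otimes X)[BO]\xrightarrow{\ r\ }(L_A\otimes X)[BSO]
\]
is an equivalence. Both maps are $KO_*(BSO)$-linear on homotopy groups. We conclude by the K\"unneth isomorphism, since $KO_*(BSO)$ is flat over $KO_*$ (Lemma~\ref{lem:flat}).
\end{proof}

\section{A Snaith theorem for graded modules}\label{sec:snaith}
\subsection{Rays}
In this section $M$ is a \emph{generator}: every $A$-module is a summand of some $M\otimes\R^{n|n}$. Let $\cR\subset\cM(A)$ be the union of the components on the ray of $M$. The $\E_\infty$-monoid $\cM'$ of nonzero super vector spaces acts on $\cR$ by tensor product.

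The \emph{degree} of a module, or of an element of $\pi_0k_A$, is its image in $\pi_0k_A^+$. Let $m$ be the degree of $M$, and let $D=\Q_{>0}\cdot m$. Write
\[
\widetilde\cR\subset\Omega^\infty k_A\,,\qquad\cR^+\subset\Omega^\infty k^+_A
\]
for the unions of the components with degree in $D$. There are $\cM'$-equivariant maps $\cR\to\widetilde\cR\to\cR^+\to D$. For $A=M=\R$ we have $\cR=\cM'$ and $D=\Q_{>0}$, and the degree is the total dimension. In this case we write $\cM^+$ for $\cR^+$.

Let $[S^8]\in\pi_8\Sph[S^8]$ be the fundamental class with augmentation zero. For $n\geq9$, represent $\beta$ by a map $S^8\to BO(n)\to B\Aut(\R^{n|n})$ into the even factor, and let $\beta_n\in\pi_8\Sph[\cM']$ be the image of $[S^8]$. The class of this bundle in $k_\R^0(S^8)$ is $n(1+\Pi)+\beta$. Put $u=[\R^{2|1}]\in\pi_0\Sph[\cM']$, and let $S$ be the multiplicative set generated by $u$ and all $\beta_n$. In $KO_*$ we have $u\mapsto1$ and $\beta_n\mapsto\beta$, so $S$ maps to units.

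We will twice use the following observation.
\begin{enumerate}
\item[$(*)$] Let $f:P\to P'$ be a map of $\pi_*\Sph[\cM']$-modules graded by $\pi_0\cM'$-sets, covering a map $\phi:I\to I'$ of the index sets. If all $P_i\to P'_{\phi(i)}$ and $\phi[S^{-1}]$ are bijective, then so is $f[S^{-1}]$.
\end{enumerate}
Here $u$ and $\beta_n$ act on the index sets by $\R^{2|1}$ and $\R^{n|n}$. The observation holds because localization is a sequential colimit, so that each homogeneous piece of $P[S^{-1}]$ is the colimit of a single sequence of groups $P_i$.

\subsection{Group completion}
\begin{lemma}\label{lem:completion}
The map $\Sph[\cR][S^{-1}]\to\Sph[\widetilde\cR][S^{-1}]$ is an equivalence.
\end{lemma}
\begin{proof}
We first show that the map of $u$-telescopes $\cR[u^{-1}]\to\widetilde\cR[u^{-1}]$ takes each component equivalently onto a component. Let $N\in\cR$ and $N_j=N\otimes(\R^{2|1})^{\otimes j}$. Then $N_j$ is a sum of copies of $N$ and $\Pi N$, and both multiplicities tend to infinity. As $N$ is a generator, any given module is a summand of $N_j$ for large $j$. For $i\geq0$ we must show that
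\[
\colim_j\pi_i\Aut(N_j)\longrightarrow(\pi_{i+1}k_A)[(2+\Pi)^{-1}]
\]
is bijective.

Given $y\in\pi_{i+1}k_A$, both $y$ and $\Pi y$ come from $\pi_i\Aut(N_j)$ for all large $j$. So do all the elements $(2+\Pi)^ly$, which proves surjectivity. For injectivity we may reindex and assume that $g\in\pi_i\Aut(N)$ vanishes in $\pi_{i+1}k_A$. Then $g$ and $\Pi g$ become trivial after adding the identity of some module $N'$. The image of $g$ in $\pi_i\Aut(N_j)$ is a product of factors, each of which is $g$ or $\Pi g$ on one summand and the identity on its complement. For large $j$ each complement contains $N'$, so every factor is trivial.

By $(*)$ it remains to show that $(\pi_0\cR)[S^{-1}]$ and $(\pi_0\widetilde\cR)[S^{-1}]$ both map bijectively to $D$. For the second set this holds because inverting all $n(1+\Pi)$ on $\pi_0k_A$ gives $\pi_0k_A^+$. The first is a transitive set under $(\pi_0\cM')[S^{-1}]=\Q_{>0}$, by the definition of a ray. This settles the case $m\neq0$.

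If $m=0$, then $P=M\otimes\R^{1|1}$ is torsion in $\pi_0k_A$. Every module is a summand of a multiple of $P$, so $P^{\oplus(a+b)}\cong P^{\oplus b}$ for some $a,b\geq1$. Then $P^{\oplus tab}\cong P^{\oplus ab}$ for all $t\geq1$, and the transitive set is a point.
\end{proof}

\subsection{Finite coefficients}
Let $\sigma:\Sph[\Omega^\infty k_A]\to F_A$ be the canonical map. Together with the degree it defines
\[
\theta:\Sph[\widetilde\cR]\longrightarrow F_A[D]\,,
\]
which is $\Sph[\cM']$-linear for the diagonal action on the target. There $\beta_n$ acts by multiplying with $\beta$ and scaling the degree by $2n$, hence invertibly.

\begin{proposition}\label{prop:modp}
For every prime $p$, the map $\Sph[\cR][S^{-1}]\to F_A[D][S^{-1}]$ is an equivalence modulo $p$.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:completion}, it suffices to show that $\theta$ is an equivalence modulo $p$ after inverting the $\beta_n$.

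Write $e_*(Y)=\pi_*(\Sph/p)[Y]$; these groups are killed by $p^2$. Call a class \emph{reduced} if its augmentation is zero. For $\kappa\in\pi_0k_A$, let $\Omega_\kappa$ be the corresponding component of $\Omega^\infty k_A$, and let $t_\kappa$ be translation by $\kappa$. Let $b\in\pi_8\Sph[\Omega^\infty k_\R]$ be the image of $[S^8]$ under $\beta$. Multiplication by $b$ sends $e_*(\Omega^\infty k_A)$ to the group $\tilde e_*(\Omega_0)$ of reduced classes. Bott periodicity gives
\begin{equation}\label{eq:telescope}
\pi_*(F_A/p)=\colim\bigl(\tilde e_*(\Omega_0)\xrightarrow{b}\tilde e_{*+8}(\Omega_0)\xrightarrow{b}\cdots\bigr)\,.
\end{equation}
We claim:
\begin{enumerate}
\item[(i)] If $x\in e_*(\Omega_\kappa)$, then $\beta_nx=t_{n(1+\Pi)\kappa}(bx)$ for all sufficiently divisible $n$.
\item[(ii)] If $w\in\tilde e_*(\Omega_0)$, then $b\,t_\kappa w=bw$ and $\sigma(t_\kappa w)=\sigma(w)$.
\end{enumerate}

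Let $\mathcal A=\Sph[\Omega^\infty k_A]$ be the group ring of the additive structure. A class $\zeta\in k_A^0(Z)$ on a space $Z$ defines $[\zeta]\in\mathcal A^0(Z)$, with $[\zeta+\zeta']=[\zeta][\zeta']$. For $z\in e_*(Z)$, the element $\zeta_*z$ is the value of $[\zeta]$ on $z$, and this evaluation is additive on $\mathcal A^0(Z)$.

For (i), write $x=\xi_*y$, where $Y$ is a finite connected complex, $\xi:Y\to\Omega_\kappa$ and $y\in e_*(Y)$. Put $Z=S^8\times Y$ and $z=[S^8]\times y$. The two sides of (i) are the images of $z$ under
\[
n(1+\Pi)\xi+\beta\xi\qquad\text{and}\qquad n(1+\Pi)\kappa+\beta\xi\,.
\]
These differ by $n\zeta$, where $\zeta=(1+\Pi)(\xi-\kappa)$ vanishes at each point. Hence $([\zeta]-1)^{l+1}=0$ for $l=\dim Z$, and
\[
[n\zeta]=\sum_{i=0}^{l}\binom ni([\zeta]-1)^i\equiv1\pmod{p^2}
\]
as soon as $p^2\,l!$ divides $n$. This proves (i).

For (ii), write $w=\xi_*y$ in the same way, with $y$ reduced. The classes $[\beta\kappa]-1$ and $[\beta\xi]-1$ vanish on the product of $Y$ with either hemisphere. So their product is zero, that is,
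\[
[\beta(\kappa+\xi)]=[\beta\xi]+[\beta\kappa]-1\,.
\]
The last two terms are pulled back from $S^8$, so they vanish on $[S^8]\times y$. This gives the first identity. The second holds because a constant class vanishes on $y$.

We now prove surjectivity. By \eqref{eq:telescope}, an element of the target in degree $d\in D$ has the form $\beta^{-j}\sigma(w)$, with $j\geq1$ and $w\in\tilde e_*(\Omega_0)$. Choose $n$ such that $(2n)^jd$ is the degree of some $\kappa\in\pi_0k_A$. By (ii), our element is the image of $\beta_n^{-j}t_\kappa w$.

For injectivity, let $x\in e_*(\widetilde\cR)$ satisfy $\theta(x)=0$. We may assume that $x$ lies in a single degree $d\in D$. After multiplying by some $\beta_n$, we may assume that it lies in a single component. We have $\sigma(bx)=\beta\sigma(x)=0$, so $b^jx=0$ for some $j$, by \eqref{eq:telescope}. Using (i) and (ii) we choose $n_1,\dots,n_j$ successively so that $\beta_{n_i}\cdots\beta_{n_1}x$ is a translate of $b^ix$. For $i=j$ this is zero.
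\end{proof}

\subsection{Rational coefficients}
\begin{proposition}\label{prop:rational}
There is a natural isomorphism, compatible with products,
\[
H_*(\cR)[S^{-1}]\cong H_*(\cR^+)[S^{-1}]\ \oplus\ \bigl(\pi_*F_A^-\otimes H_*(\cR^+)\bigr)\,.
\]
The two summands are the eigenspaces of $\Pi$ for $+1$ and $-1$. The projections are induced by $\cR\to\cR^+$ and by the diagonal map $\Sph[\cR]\to F_A^-[\cR^+]$.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:completion} and $(*)$, we may replace $\cR$ by $\Omega^\infty k_A^-\times\cR^+$. The homology of this space is the direct sum of the submodules
\[
[0]\otimes H_*(\cR^+)\qquad\text{and}\qquad\widetilde H_*(\Omega^\infty k_A^-)\otimes H_*(\cR^+)\,.
\]
In the homology of $\Omega^\infty k_\R^-\times\cM^+$ we have
\[
\Pi=[-1]\otimes[1]\,,\qquad u=[1]\otimes[3]\,,\qquad\beta_n=b\otimes[2n]+[0]\otimes b_n'
\]
for some class $b_n'$. Thus $\Pi$ is the identity on the first submodule. On the second, $[0]$ acts as zero, and $[3]$ and $[2n]$ act invertibly. Inverting $S$ there amounts to inverting $b$. By the rational analogue of \eqref{eq:telescope}, the result is $\pi_*F_A^-\otimes H_*(\cR^+)$, on which $\Pi=-1$.
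\end{proof}

\section{The Conner--Floyd maps}
We treat two cases together: the pair $(G,E)$ is either $(MH,L)$ or $(MI,\Kg)$. Put $\Gamma=(G\circledast F)(\R)$, so that $\Gamma_*$ is $KO_*(BSO)$ or $KO_*$. In both cases $\Gamma_*$ is flat over $KO_*$, and
\begin{equation}\label{eq:Q}
Q:=(G\circledast F)(A)_*(X)\cong\Gamma_*\otimes_{KO_*}(E_A)_*(X)\,.
\end{equation}

\subsection{One ray}
Let $MH\langle A,M\rangle$ be the sum of the $MH(A;N)$ over the types $N$ on the ray of $M$. By Lemma~\ref{lem:basic}(1), restriction is a bijection from the rays of $AC$ to those of $A$, and it matches the rays of generators. So \eqref{eq:day} splits $MI(A)$ into summands $MI\langle A,M\rangle$ as well. In both cases $G\langle A,M\rangle$ is a module over $G\langle\R,\R\rangle$. It is graded by the degree of the underlying $A$-module, and degrees multiply.

The zero module contributes nothing to $MI(A)$. It contributes to $MH(A)$ the summand cut out by the idempotent $[0]\in MH(\R)_0$, which maps to $0\in KO_0$. Therefore
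\begin{equation}\label{eq:sum}
G(A)_*(X)\otimes_{G(\R)_*}KO_*=\bigoplus_{\langle M\rangle}h(A,M)\,,
\end{equation}
where $h(A,M)=G\langle A,M\rangle_*(X)\otimes_{G\langle\R,\R\rangle_*}KO_*$.

The bimodule $M$ is a morphism $A_M\to A$. It identifies the $A_M$-modules with the summands of the modules $M\otimes\R^{n|n}$. Hence $h(A_M,A_M)\cong h(A,M)$, and it suffices to compute $h(A,M)$ for a generator $M$. We assume this for the rest of the subsection, and put
\[
P=G\langle A,M\rangle_*(X)[S^{-1}]\,,\qquad R=G\langle\R,\R\rangle_*[S^{-1}]\,.
\]
Then $h(A,M)=P\otimes_RKO_*$. The map $G\to G\circledast F$ and the degree give a ring map $R\to\overline R:=\Gamma_*[\Q_{>0}]$ and a compatible module map $P\to\overline P:=Q[D]$.

\begin{proposition}\label{prop:P}
The map $P\to\overline P$ is surjective, and its kernel is a rational vector space. There are compatible natural isomorphisms of rings and modules
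\[
R\otimes\Q\cong\Gamma_*\otimes H_*(\cM^+)\,,\qquad P\otimes\Q\cong Q\otimes H_*(\cR^+)\,,
\]
under which the map to $\overline P\otimes\Q$ is induced by $\cR^+\to D$.
\end{proposition}
\begin{proof}
By \eqref{eq:day}, the map $G\langle A,M\rangle\to(G\circledast F)(A)[D]$ is built from the maps $\Sph[\cR]\to F_A[D]$. For $MH$ one tensors with $J(V)$ and takes the colimit over $BO$. For $MI$ one takes the cofiber of the maps for $AC$ and $A$. The set $S$ acts invertibly on the target. By Proposition~\ref{prop:modp}, the fiber of the localized map is a rational spectrum. So the first assertion follows from the second by the long exact sequence.

Let $G=MH$ and let $U$ be any functor. Compute the colimit in \eqref{eq:day} along $BO\to B$. The homotopy groups of $B$ are finite. The generator of $\pi_1B$ acts as $\Pi$ on $U(A)$. It acts as $-1$ on $M\Spin_*\otimes\Q$, because it reverses the orientation and acts trivially on $H_*(B\Spin)$. Thus $\pi_*(MH\circledast U)(A)\otimes\Q$ is the quotient of $M\Spin_*\otimes\pi_*U(A)\otimes\Q$ by $1+\Pi$, compatibly with products. Apply this to $U=\Sph[\cM(-)]$ and to $U=F$, and use Proposition~\ref{prop:rational}.

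Let $G=MI$. Apply Proposition~\ref{prop:rational} to $AC$ and to $A$. By Lemma~\ref{lem:basic}(1), restriction identifies the two spaces $\cR^+$, so the summands with $\Pi=1$ cancel in the cofiber. By Lemma~\ref{lem:basic}(2), $T$ acts on the remaining summands as $-1$ and $+1$ respectively. So the long exact sequence breaks up, and the eigenspaces of $T$ split it:
\[
MI\langle A,M\rangle_*[S^{-1}]\otimes\Q\cong\bigl(\pi_*F^-_A\oplus\pi_{*-1}F^-_{AC}\bigr)\otimes H_*(\cR^+)\,.
\]
The same splitting identifies the bracket with $\pi_*\Kg_A\otimes\Q$. The isomorphism is linear over $H_*(\cM')[S^{-1}]$, and this ring surjects onto $R\otimes\Q$ because $F_C^-=0$.

In both cases, tensoring with $H_*(X)$ finishes the proof.
\end{proof}

Put $\Theta=H_*(\cR^+)\otimes_{H_*(\cM^+)}\Q$, where $\Q$ is a module by the augmentation. Then $\Theta_0=\Q$. With \eqref{eq:sum}, the next result gives Theorem~\ref{thm:B} and its analogue for $MI$.

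\begin{theorem}\label{thm:ray}
For a generator $M$ there is a natural isomorphism
\[
h(A,M)\cong(E_A)_*(X)\otimes(\Z\oplus\Theta_{>0})\,,
\]
whose first component is induced by $G\to E$. Moreover $\Theta\cong\Sym W_M$ as graded vector spaces.
\end{theorem}
\begin{proof}
Let $I_P$ and $I$ be the kernels of $P\to\overline P$ and $R\to\overline R$. By Proposition~\ref{prop:P}, both maps are onto and both kernels are rational vector spaces. Since $\Q_{>0}$ acts transitively on $D$, \eqref{eq:Q} gives $\overline P\otimes_RKO_*=(E_A)_*(X)$. We obtain an exact sequence
\begin{equation}\label{eq:tor}
\Tor_1^R(\overline P,KO_*)\to I_P\otimes_RKO_*\to h(A,M)\to(E_A)_*(X)\to0\,.
\end{equation}
Proposition~\ref{prop:P} also gives $h(A,M)\otimes\Q\cong(E_A)_*(X)\otimes\Theta$. By translation, the homology of each component of $\cR^+$ is $\Sym(\pi_{>0}k_A^+)$.

Suppose that $m=0$. Then $\cR^+$ is connected, and $[2]\in H_0(\cM^+)$ acts on $\Sym^j$ by $2^j$, whereas its augmentation is $1$. Hence $\Theta_{>0}=0$. As $I_P=Q\otimes\Sym^{>0}(\pi_{>0}k_A^+)$, we also get $I_P\otimes_RKO_*=0$. This proves the theorem in this case.

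Suppose that $m\neq0$. Then $\Q_{>0}$ acts freely on $D$, so $\overline P\cong\overline R\otimes_{KO_*}(E_A)_*(X)$. Since $\overline R$ is flat over $KO_*$, we have
\[
\Tor_1^{\overline R}(\overline P,KO_*)=\Tor_1^{KO_*}((E_A)_*(X),KO_*)=0\,.
\]
The change of rings sequence then shows that $\Tor_1^R(\overline P,KO_*)$ is a quotient of
\[
\overline P\otimes_{\overline R}\Tor_1^R(\overline R,KO_*)=\overline P\otimes_{\overline R}(I\otimes_RKO_*)\,,
\]
and so is divisible. By \eqref{eq:tor}, the kernel of $h(A,M)\to(E_A)_*(X)$ is the quotient of a rational vector space by a divisible subgroup. It is thus a rational vector space and can be computed after rationalization, where it is $(E_A)_*(X)\otimes\Theta_{>0}$. Rationalization followed by projection is a natural retraction onto this kernel.

It remains to compute $\Theta$. The homology of the unit component of $\cM^+$ is the polynomial ring on the Hurewicz images $a_i$ of generators $\alpha_i\in KO_{4i}\otimes\Q$, for $i\geq1$. So $\Theta$ is the quotient of $\Sym(\pi_{>0}k_A^+)$ by the images of the operators $a_i$. We have
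\[
(1+\alpha_i)(m+\xi)=m+\xi+\alpha_im+\alpha_i\xi\,.
\]
Hence $a_i$ is multiplication by the generator $\alpha_im$ plus the derivation extending $v\mapsto\alpha_iv$. The first term raises word length and the second preserves it. The elements $\alpha_im$ are nonzero, because $\alpha_i$ acts invertibly on $\pi_*F_A^+$, and they lie in distinct even degrees. Filtering by word length, we see that $\Sym(\pi_{>0}k_A^+)$ is free over $\Q[a_1,a_2,\dots]$ on a lift of a basis of $\Sym W_M$.
\end{proof}

\subsection{Direct sums}
An $(A\times A)$-module is a pair of $A$-modules. Let $p_1,p_2,\nabla:A\times A\to A$ be the morphisms of $\cB$ that take a pair to its two entries and to their direct sum. The quotient by the direct sum relation is
\[
G(A)^\oplus_*(X)=\operatorname{coker}\bigl(\nabla-p_1-p_2:G(A\times A)_*(X)\to G(A)_*(X)\bigr)\,.
\]
The functor $E$ takes products to sums, and $\nabla=p_1+p_2$ on $E$. So $G\to E$ factors through this quotient.

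\begin{theorem}\label{thm:additive}
For every $A$ and $X$, the map
\[
\overline h:=G(A)^\oplus_*(X)\otimes_{G(\R)_*}KO_*\longrightarrow(E_A)_*(X)
\]
is an isomorphism.
\end{theorem}
\begin{proof}
We first show that the kernel of $h(A,M)\to(E_{A_M})_*(X)$ maps to zero in $\overline h$, for each $M\neq0$. By naturality along $A_M\to A$, we may assume that $M$ is a generator. By Theorem~\ref{thm:ray}, the kernel is spanned by classes $v\otimes t_my$. Here $v\in(E_A)_*(X)$, and $y$ is a homology class of positive degree in the component $m$ of $\cR^+$. Consider
\[
(v,0)\otimes([m]\times y)\in h(A\times A,(M,M))\,.
\]
Its image under $\nabla$ is $v\otimes t_my$. Its image under $p_1$ is zero because $y$ has positive degree, and its image under $p_2$ is $0\otimes y=0$. So $v\otimes t_my$ vanishes in $\overline h$.

We therefore have maps $j_M:(E_{A_M})_*(X)\to\overline h$ whose images generate $\overline h$. For nonzero $M$ and $N$, let $i:A_M\to A_{M\oplus N}$ be the morphism given by the inclusion of module categories. Given $v\in(E_{A_M})_*(X)$, Theorem~\ref{thm:ray} lifts $(v,0)$ to $h(A\times A,(M,N))$. The direct sum relation for this lift reads
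\[
j_{M\oplus N}(i_*v)=j_M(v)\,.
\]
Take $N=A$. Then the image of $j_M$ lies in that of $j_{M\oplus A}$. Since $A\to A_{M\oplus A}$ is a Morita equivalence, the same relation with the roles exchanged shows that $j_{M\oplus A}$ and $j_A$ have the same image. Hence $j_A$ is surjective. It is also a section of $\overline h\to(E_A)_*(X)$.
\end{proof}

Together with Proposition~\ref{prop:L}, this completes the proofs of Theorems~\ref{thm:A} and~\ref{thm:C}.

\subsection{A single type}\label{sec:single}
For a map $\tau:Y\to B$, let $M\Spin^\tau[Y]$ be the Thom spectrum of $Y\times_BBO\to BO$, and put $KO^\tau[Y]=\colim_Y\Kg\circ\tau$. Theorem~\ref{thm:aretz} gives a map from the first to the second. For $M\neq0$, the spectrum $MH(A;M)$ is of this form with $Y=B(\mathrm{sAut}_A(M)/{\pm1})$ \cite[Sec.~4.3]{Ar}.

\begin{proposition}
For every $\tau:Y\to B$ and every spectrum $X$,
\[
M\Spin^\tau[Y]_*(X)\otimes_{M\Spin_*}KO_*\cong KO^\tau[Y]_*(X)\,.
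\]
\end{proposition}
\begin{proof}
Put $N=M\Spin^\tau[Y]\otimes X$ and $N'=KO^\tau[Y]\otimes X$. Since $M\Spin$ is symplectically oriented, $MSp\otimes M\Spin$ is a free $M\Spin$-module. Hence $MSp_*(N)=MSp_*(M\Spin)\otimes_{M\Spin_*}N_*$. The Conner--Floyd isomorphism $KO_*\otimes_{MSp_*}MSp_*(-)\cong KO_*(-)$ of \cite{CF} turns this into $KO_*(N)=KO_*(M\Spin)\otimes_{M\Spin_*}N_*$. Thus
\begin{equation}\label{eq:HH}
KO_*\otimes_{M\Spin_*}N_*\cong KO_*\otimes_{KO_*(M\Spin)}KO_*(N)\,.
\end{equation}

By Theorem~\ref{thm:aretz}, $KO\otimes N\simeq KO^\tau[Y\times_BBO]\otimes X$. The ring $KO\otimes M\Spin\simeq KO[B\Spin]$ acts by translation in the fibers over $Y$. The retraction $r$ defines a map $Y\times_BBO\to Y\times BSO$ over $Y$, which commutes with this action up to homotopy over $Y$. On each fiber it is a translate of $B\Spin\to BSO$. So Lemmas~\ref{lem:flat} and~\ref{lem:BSpin} give an isomorphism of $KO_*(B\Spin)$-modules
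\[
KO_*(N)\cong N'_*(BSO)\cong KO_*(B\Spin)\otimes_{KO_*}N'_*\,.
\]
Insert this into \eqref{eq:HH}.
\end{proof}

For $A=M=\R$ this is the real theorem of \cite{HH}. For $A=M=\mathbb H$ one obtains twisted $KO$-homology of $BSO(3)$, which has infinite rank. The relations from $MH(\R)_*$ remove this excess.

\subsection{Examples}
\subsubsection{The tenfold way}
We prove Corollary~\ref{cor:tenfold}. Every $\Cl_s$-module is a sum of copies of one irreducible module and its parity shift, so there is a single ray. By Lemma~\ref{lem:basic}(1), $k^+_{\Cl_s}\simeq ko\otimes\Q$ and $m\neq0$, so $W_M=0$. The grading automorphism of $\Cl_{\pm1}$ acts as $\Pi$. Hence $T=(-1)^s$ on $\Kg_{\Cl_s}\simeq\Sigma^sKO$. Thus $L_{\Cl_s}$ is $\Sigma^sKO$ for even $s$, and the fiber of $\Sigma^sKO\to\Sigma^sKO[\frac12]$ for odd $s$. Now apply Theorem~\ref{thm:B}, and note that $\mathbb H$ is Morita equivalent to $\Cl_4$.

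For the two complex classes, Theorem~\ref{thm:A} gives $KU$ and $KU/2^\infty$ in the same way. Here the direct sum relation is needed, since $W_M$ has a generator in each of the degrees $2,6,10,\dots$. In particular, for $X=\Sph$ the map \eqref{eq:CF} is not injective when $A=\C$, and it is not surjective when $A=\Cl_1$.

\subsubsection{Realization by closed manifolds}
\begin{corollary}
Let $x\in(\Kg_A)_n(X)$. Some $\beta^jx$ lies in the image of $MH(A)_{n+8j}(X)$ if and only if $2^l(x-Tx)=0$ for some $l\geq0$.
\end{corollary}
\begin{proof}
The map $MH(\R)_*\to KO_*$ is onto in nonnegative degrees. So the first condition says that $x$ lies in the image of \eqref{eq:CF}. By Theorem~\ref{thm:A}, this means that $x$ is killed by some power $(1-T)^{l+1}=2^l(1-T)$.
\end{proof}

\appendix
\section{The $KO$-homology of $BSO$}
Both facts below are classical, and the second goes back to Snaith. We include proofs for convenience. As before, equivalences of $KO$-modules can be tested after base change to $KU$.

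\begin{lemma}\label{lem:flat}
$KO_*(BSO)$ is flat over $KO_*$.
\end{lemma}
\begin{proof}
It suffices to treat $BH$ for $H=SO(2n+1)$. The ring $RO(H)=R(H)$ is polynomial. So if $\mathfrak a$ is its augmentation ideal, each $R_j=RO(H)/\mathfrak a^j$ is a free abelian group of finite rank. The ideal $\mathfrak a^j$ vanishes on the $j$th Milnor stage $B_j=H^{*j}/H$. We get $KO$-linear maps $KO\otimes R_j\to KO^{B_j}$, compatible in $j$ up to homotopy. Their duals give a map of telescopes
\[
KO[BH]\longrightarrow\colim_jKO\otimes R_j^\vee\,.
\]
By \cite{AtS}, $\{R_j\}\to\{KU^0(B_j)\}$ is a pro-isomorphism and $\{KU^1(B_j)\}$ is pro-zero. The universal coefficient sequence shows that our map becomes an equivalence over $KU$. So $KO_*(BH)$ is a filtered colimit of free modules.
\end{proof}

\begin{lemma}\label{lem:BSpin}
$KO[B\Spin]\to KO[BSO]$ is an equivalence.
\end{lemma}
\begin{proof}
This is clear after inverting $2$, so we may work with $2$-complete $KU$-modules. The fiber sequence $BO(1)\to B\Spin\to BSO$ gives
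\[
KU[BSO]\simeq KU[B\Spin]\otimes_{KU[BO(1)]}KU\,.
\]
By the completion theorem, the two characters of $O(1)$ identify the homotopy ring of $KU[BO(1)]^\wedge_2$ with a product of two copies of $\pi_*KU^\wedge_2$. The augmentation is thus the localization at an idempotent $\varepsilon$.

The map $BO(1)\to B\Spin$ is nullhomotopic. Indeed, the preceding map $SO\to BO(1)$ in the fiber sequence has a section, which sends a line to its reflection composed with a fixed reflection. Hence $\varepsilon$ maps to $1$ in $\pi_0KU[B\Spin]^\wedge_2$, and inverting it changes nothing.
\end{proof}

\begin{thebibliography}{DKS}
\bibitem[Ar]{Ar} D.~Aretz, \emph{Morita equivalence and the $\E_\infty$-Spin orientation}, arXiv:2611.37455.
\bibitem[AS]{AS} D.~Aretz and L.~Stehouwer, \emph{Super $K$-theory and group completion}, arXiv:2609.02407.
\bibitem[AtS]{AtS} M.~F.~Atiyah and G.~B.~Segal, \emph{Equivariant $K$-theory and completion}, J. Differential Geom. 3 (1969), 1--18.
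\bibitem[BD]{BD} P.~Baum and R.~G.~Douglas, \emph{$K$ homology and index theory}, Proc. Sympos. Pure Math. 38 (1982), 117--173.
\bibitem[BM]{BM} J.~Buchanan and S.~McKean, \emph{KSp-characteristic classes determine Spin$^h$ cobordism}, arXiv:2312.08209.
\bibitem[CF]{CF} P.~E.~Conner and E.~E.~Floyd, \emph{The relation of cobordism to $K$-theories}, Lecture Notes in Math. 28, Springer, 1966.
\bibitem[Da]{Da} E.~C.~Dade, \emph{Group-graded rings and modules}, Math. Z. 174 (1980), 241--262.
\bibitem[DKS]{DKS} A.~Debray, C.~Krulewski and L.~Stehouwer, \emph{Unraveling the Bott spiral}, arXiv:2605.00316.
\bibitem[HH]{HH} M.~J.~Hopkins and M.~A.~Hovey, \emph{Spin cobordism determines real $K$-theory}, Math. Z. 210 (1992), 181--196.
\bibitem[HJ]{HJ} F.~Hebestreit and M.~Joachim, \emph{Twisted Spin cobordism and positive scalar curvature}, arXiv:1311.3164.
\bibitem[Hu]{Hu} J.~Hu, \emph{Invariants of real vector bundles}, arXiv:2310.05061.
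\bibitem[Ja]{Ja} M.~Jakob, \emph{A bordism-type description of homology}, Manuscripta Math. 96 (1998), 67--80.
\bibitem[Kh]{Kh} M.~Khorami, \emph{A universal coefficient theorem for twisted $K$-theory}, arXiv:1001.4790.
\bibitem[Sn]{Sn} V.~Snaith, \emph{Localized stable homotopy of some classifying spaces}, Math. Proc. Cambridge Philos. Soc. 89 (1981), 325--330.
\bibitem[Th]{Th} K.~Thomsen, \emph{Nonstable $K$-theory for operator algebras}, $K$-Theory 4 (1991), 245--267.
\bibitem[Tr]{Tr} D.~Treumann, \emph{Representations of finite groups on modules over $K$-theory}, with an appendix by A.~Mathew, arXiv:1503.02477.
\end{thebibliography}
\end{document}
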